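\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\MM}{\mathcal{M}^{\#}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\spn}{span}

\title{Polynomial-Time Classical Simulation of Hidden Shift Circuits\\ for the Completed Maiorana--McFarland Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

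\begin{document}
\maketitle

\begin{abstract}
Circuits for Roetteler's shifted bent function algorithm are a standard benchmark for classical simulators. Amy and Stinchcombe showed that they are simulable in polynomial time when the Maiorana--McFarland function is written in its defining coordinates, its permutation only reorders bits, and its degree is bounded. We remove all three restrictions. For every function in the completed Maiorana--McFarland class, with oracles implemented in any way over $X$, CNOT and multiply-controlled $Z$ gates of arbitrary arity, we compute the hidden shift in randomized polynomial time. For bounded arity the algorithm is deterministic. It uses a rewrite rule that sums out a whole subspace of path variables at once. We prove that the rule is confluent modulo affine equivalence and that an applicable instance can be found in polynomial time. For black-box oracles of degree $d$ on $n$ bits, the same algorithm takes time $2^d\poly(n)$, which is optimal up to the polynomial factor when $d\le n/4$.
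\end{abstract}

\section{Introduction}\label{sec:intro}

Classical simulation is used both to check quantum devices and to locate the source of quantum speedups. Clifford circuits can be simulated in polynomial time \cite{AG04}, and stabilizer decompositions extend this to general circuits at a cost exponential in the number of non-Clifford gates \cite{BG16,BBC19}. Testing such methods calls for circuits with many non-Clifford gates and a known output. Bravyi and Gosset \cite{BG16} obtained them from Roetteler's algorithm \cite{Roe10}, which finds a shift $s$ with certainty from oracles for a shifted bent function $f(x+s)$ and for the dual of $f$. They took $f$ from the Maiorana--McFarland family $\ip{x_1}{\pi(x_2)}+f_0(x_2)$, with $\pi$ the identity and $f_0$ cubic.

These instances turned out to be easy. After experiments in which they simplified completely under rewriting \cite{Amy18,Cod22,KYW23}, Amy and Stinchcombe \cite{AS25} proved that a confluent rewrite system on path sums reduces them to the shift in polynomial time. Their theorem allows $\pi$ to reorder bits and allows $Z$ gates with up to $m$ controls, and it gives time $O(|C|^{2m+5})$ for a circuit of volume $|C|$. As they point out, the method becomes intractable for unbounded degree and for oracles much smaller than their algebraic normal form. Their rules also eliminate a variable only when its derivative is affine, and for a nonlinear $\pi$ there may be no such variable in any basis.

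It is therefore natural to try to repair the benchmark by choosing $\pi$ nonlinear, using large gates, and hiding the split $x=(x_1,x_2)$ behind a secret affine change of variables. The functions obtained in this way form the \emph{completed} Maiorana--McFarland class $\MM$ \cite{Dil74,PPZK26}. The change of variables is the essential step. When the split is known, Roetteler's classical algorithm \cite{Roe10} finds $s$ with $O(n)$ evaluations of the oracles. When it is hidden, Girish and Servedio \cite{GS25} proved an exponential query lower bound for the closely related extremal Forrelation problem. They also conjectured a lower bound of $n^{\Omega(d)}$ for polynomials of degree $d$, and pointed to low-degree versions of their Maiorana--McFarland functions as a source of instances.

In this paper we show that the repair fails. An $n$-qubit hidden shift circuit with $T$ gates, for any $f\in\MM$, can be simulated in randomized time $T\cdot\poly(n)$ when its oracles are built from $X$, CNOT, SWAP and multiply-controlled $Z$ gates (Theorem~\ref{thm:main}). The polynomial does not depend on the number of controls, and the algorithm is not told $\pi$, $f_0$ or the change of variables. For fixed $m$ it is deterministic, so the family simulated in \cite{AS25} is a special case. For black-box oracles of degree $d$ it takes time $2^d\poly(n)$, and we give a matching query lower bound. In particular, no instances from $\MM$ can establish the conjecture of \cite{GS25}. The price of this generality is that we treat the two oracles separately, so the circuit must be given in Roetteler's layered form. The rules of \cite{AS25} can be run on any circuit.

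We keep the plan of \cite{AS25}: exhibit one good rewrite sequence, then use confluence to show that every sequence is good. Our rule, however, is indexed by a subspace on which second derivatives vanish, and the main difficulty is to find such a subspace. Even for systems of alternating bilinear forms, finding a largest isotropic subspace is NP-hard \cite{BCGQS21}. Following the idea of the Kipnis--Shamir attack on balanced oil-and-vinegar signatures \cite{KS98}, we turn isotropy into invariance, here by using the dual bent function. Second derivatives of a Boolean function are not bilinear in their directions, so we obtain only partially defined linear maps. We develop a version of the MeatAxe \cite{Par84} for such maps. Our lattice argument is an instance of the measuring argument of Chermak and Delgado \cite{CD89}, and our confluence proof is modelled on isotropic reduction in Witt theory \cite{QSS79}.

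Section~\ref{sec:prelim} defines the circuit family. Section~\ref{sec:sums} gives the rewrite rule and the simulation algorithm, and Section~\ref{sec:confluence} proves confluence. Section~\ref{sec:finding} shows how to find rewrites. Section~\ref{sec:simulation} derives the main theorem, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Hidden Shift Circuits and the Completed Maiorana--McFarland Class}\label{sec:prelim}

We first fix notation for Boolean functions. Let $E=\F^n$, and let $E^*$ be its dual, identified with $\F^n$ through the dot product $\ip{\cdot}{\cdot}$. The annihilator of a subspace $V$ is $V^\perp$. The degree of a function is that of its multilinear polynomial, with $\deg 0=-\infty$. The \emph{derivative} of $p:E\to\F$ along $a$ is $D_ap(x)=p(x+a)+p(x)$. For a tuple $r=(r_1,\dots,r_j)$ we write $D_r=D_{r_1}\cdots D_{r_j}$. Derivatives commute and lower the degree, and
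\begin{equation}\label{eq:cocycle}
D_aD_a=0,\qquad D_{a+a'}=D_a+D_{a'}+D_aD_{a'}.
\end{equation}

A function $f:E\to\F$ is \emph{bent} if there is a function $\bar f:E^*\to\F$, its \emph{dual}, with
\[
\sum_{x\in E}(-1)^{f(x)+\ip{x}{y}}=2^{n/2}(-1)^{\bar f(y)}\qquad\text{for all }y\in E^*.
\]
Then $n$ is even and $\bar f$ is bent with dual $f$. A function is bent exactly when $D_af$ is balanced for every $a\ne0$ \cite{Rot76,Dil74}.

\begin{definition}[Completed Maiorana--McFarland Class]
The class $\MM$ consists of the functions
\[
f(x)=\ip{x_1}{\pi(x_2)}+f_0(x_2)+l(x),\qquad (x_1,x_2)=Lx+t,
\]
where $\pi$ is any bijection of $\F^{n/2}$, $f_0$ is any Boolean function, $l$ is affine, $L$ is an invertible matrix and $t\in E$.
\end{definition}

These functions are bent \cite{Dil74}. Let $\Gc_m=\{X,\mathrm{CNOT},\mathrm{SWAP},Z,CZ,\dots,C^{(m)}Z\}$ and $\Gc_\infty=\bigcup_m\Gc_m$.

\begin{definition}[Hidden Shift Circuit Family]\label{def:family}
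Let $f$ be bent and $s\in E$. Put $g(x)=f(x+s)$ and $h=\bar f$. A \emph{hidden shift circuit} for $(f,s)$ is an $n$-qubit circuit
\[
C=H^{\otimes n}\,O_F\,H^{\otimes n}\,O_G\,H^{\otimes n},
\]
where $O_G$ and $O_F$ are any circuits over $\Gc_\infty$ with $O_G\ket{x}=(-1)^{g(x)}\ket{x}$ and $O_F\ket{y}=(-1)^{h(y)}\ket{y}$.
\end{definition}

Since $\bar g(y)=h(y)+\ip{s}{y}$, we have $C\ket{0}=\ket{s}$. Simulating $C$ thus means finding $s$. The circuits of \cite{AS25} are those where $f=\ip{x_1}{\pi(x_2)}+f_0(x_2)$ in the given coordinates, $\pi$ reorders bits, $m$ is fixed and no CNOT gate occurs. The next example shows why their method does not extend directly.

\begin{example}\label{ex:stuck}
The map $\chi(u)_i=u_i+(u_{i+1}+1)u_{i+2}$, with indices modulo $3$, is an involution of $\F^3$. Let $\pi$ apply $\chi$ to each block of three bits, and let $f(x_1,x_2)=\ip{x_1}{\pi(x_2)}$. Then
\[
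D_{(a,b)}f=\ip{x_1}{D_b\pi(x_2)}+\ip{a}{\pi(x_2+b)}.
\]
If $b\neq0$, then $D_b\pi$ is not constant. If $b=0$ and $a\ne0$, then $\ip{a}{\pi}$ has degree two. So $f$ has no affine derivative in a nonzero direction. The same holds for $\bar f(y_1,y_2)=\ip{\pi(y_1)}{y_2}$. Now consider the path sum
\[
C\ket0=2^{-3n/2}\sum_{x,y,z}(-1)^{g(x)+\ip{x}{y}+h(y)+\ip{y}{z}}\ket{z}.
\]
Each rule of \cite{AS25} needs a variable that is absent from the output and has an affine derivative. Hence none of them applies, even after an affine change of variables.
\end{example}

We will never expand $g$ or $h$ as a polynomial. Instead we make \emph{derivative queries}. A query of order $j$ to a function $p$ specifies $x\in E$ and $r\in E^j$, and returns
\begin{equation}\label{eq:query}
D_rp(x)=\sum_{t\in\F^j}p(x+t_1r_1+\dots+t_jr_j).
\end{equation}

\begin{lemma}\label{lem:circuit}
Let a circuit over $\Gc_\infty$ with $T$ gates implement $\ket{x}\mapsto(-1)^{p(x)}\ket{x}$. Then a derivative query to $p$ of order $j\le n$ can be answered in time $T\cdot\poly(n)$. If the circuit is over $\Gc_m$, then $\deg p\le m+1$.
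\end{lemma}
\begin{proof}
On input $\ket{x}$, every wire carries an affine function of $x$ at every time. So $p$ is the sum, over the diagonal gates, of the product of the affine functions on the wires of that gate. This gives the degree bound. For one such product, the sum \eqref{eq:query} is the parity of the number of solutions $t$ of a system of linear equations. That number is zero or a power of two, so it is odd exactly when the solution is unique. Gaussian elimination decides this.
\end{proof}

\section{Bent Path Sums}\label{sec:sums}

The shift is determined by the values $\bar g(y)$ at the unit vectors, and each of these is the sign of a path sum with a bent phase. We now set up a calculus for such sums.

\begin{definition}[Bent Path Sum, Affine Equivalence]
A \emph{bent path sum} is an expression
\[
A=\sigma\sum_{x\in\Omega}(-1)^{g(x)},
\]
where $\sigma$ is a scalar, $\Omega$ is a finite affine space over $\F$, and $g$ is bent in affine coordinates on $\Omega$. Its value is $eval(A)$, and its number of variables is $\dim\Omega$. We write $A\sim B$ if $A$ and $B$ have the same scalar and an affine bijection of their domains carries one phase to the other.
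\end{definition}

We choose coordinates and take $\Omega=E$ whenever convenient. The algorithm will carry a second function along with the phase.

\begin{definition}[Dual Pair]
A \emph{dual pair} $(g,h)$ consists of a bent function $g$ on $E$ and a function $h$ on $E^*$ such that $h+\bar g$ is affine.
\end{definition}

The two oracles of a hidden shift circuit form a dual pair. In any dual pair, $h$ is bent and has the same derivatives of order at least two as $\bar g$.

\subsection{Tight subspaces}

For a subspace $V\subseteq E$, define
\[
V^\dagger=\{w\in E : D_aD_wg=0\text{ for all }a\in V\}.
\]
By \eqref{eq:cocycle}, $V^\dagger$ is a subspace, and it is enough to impose the condition for $a$ in a basis of $V$. The operation $\dagger$ reverses inclusions, and $V\subseteq V^{\dagger\dagger}$. For subspaces of $E^*$ we define $\dagger$ in the same way using $\bar g$, or equivalently $h$.

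\begin{lemma}\label{lem:duality}
Let $g$ be bent and $W\subseteq V^\dagger$. Then $\dim V+\dim W\le n$. If equality holds, then $V^\dagger=W$, $W^\dagger=V$ and $(W^\perp)^\dagger=V^\perp$.
\end{lemma}
\begin{proof}
Let $\ket\psi=\sum_x(-1)^{g(x)}\ket{x}$ and $U=W^\perp$. The vector $X^a\ket\psi$ is obtained by multiplying $\ket\psi$ entrywise by $(-1)^{D_ag}$. A real function is invariant under translation by $W$ exactly when it is a linear combination of the characters $(-1)^{\ip{\cdot}{b}}$ with $b\in U$. Hence $W\subseteq V^\dagger$ is equivalent to
\begin{equation}\label{eq:span}
\spn\{X^a\ket\psi:a\in V\}\subseteq\spn\{Z^b\ket\psi:b\in U\}.
\end{equation}
The vectors on the left are pairwise orthogonal because $g$ is bent. Those on the right are pairwise orthogonal because $\ket\psi$ has entries $\pm1$. So $|V|\le|U|$, which is the inequality.

Suppose that equality holds. Applying the inequality to $(V,V^\dagger)$ and to $(W,W^\dagger)$ gives the first two identities. Moreover, the two spans in \eqref{eq:span} coincide. The operator $H^{\otimes n}$ exchanges $X$ with $Z$ and sends $\ket\psi$ to $\ket\varphi=\sum_y(-1)^{\bar g(y)}\ket{y}$. Therefore
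\[
\spn\{X^b\ket\varphi:b\in U\}=\spn\{Z^a\ket\varphi:a\in V\}.
\]
By criterion \eqref{eq:span} for $\bar g$, this gives $V^\perp\subseteq U^\dagger$. The inequality for $\bar g$ forces equality.
\end{proof}

\begin{definition}[Tight and Reducing Subspaces]
A subspace $V$ is \emph{tight} if $\dim V+\dim V^\dagger=n$. It is \emph{reducing} if it is tight and $V\subseteq V^\dagger$. The \emph{defect} $\rho(g)$ is $n/2$ minus the largest dimension of a reducing subspace.
\end{definition}

The defect is unchanged by affine changes of variables and by adding affine functions. For $f\in\MM$, the subspace $V=L^{-1}(\F^{n/2}\times\{0\})$ satisfies $V\subseteq V^\dagger$; this is the easy direction of Dillon's criterion \cite{Dil74}. By Lemma~\ref{lem:duality} it is reducing. Thus
\begin{equation}\label{eq:defect}
\rho(f)=0\qquad\text{for all }f\in\MM.
\end{equation}
More generally, a function $\ip{x_1}{\pi(x_2)}+f_{x_2}(u)$, where the $f_{x_2}$ are arbitrary bent functions of $2k$ further variables $u$, has defect at most $k$.

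\begin{lemma}\label{lem:lattice}
If $V_1$ and $V_2$ are tight, then so are $V_1^\dagger$, $V_1+V_2$ and $V_1\cap V_2$, and
\[
V_1^{\dagger\dagger}=V_1,\qquad (V_1+V_2)^\dagger=V_1^\dagger\cap V_2^\dagger,\qquad (V_1\cap V_2)^\dagger=V_1^\dagger+V_2^\dagger.
\]
A tight subspace contained in a reducing subspace is reducing.
\end{lemma}
\begin{proof}
The claims about $V_1^\dagger$ are part of Lemma~\ref{lem:duality}. The pairs $(V_1+V_2,\,V_1^\dagger\cap V_2^\dagger)$ and $(V_1\cap V_2,\,V_1^\dagger+V_2^\dagger)$ both satisfy the hypothesis of that lemma. Their four dimensions add up to $2n$, so equality holds for both. Finally, $V\subseteq V'\subseteq V'^\dagger$ implies $V\subseteq V^\dagger$.
\end{proof}

\subsection{Rewrite rule}

A reducing subspace confines a path sum to a single coset. For $y\in E^*$, put
\[
\Gamma_V(y)=\{x\in E:D_ag(x)=\ip{a}{y}\text{ for all }a\in V\},\qquad \Gamma_V=\Gamma_V(0).
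\]

\begin{lemma}\label{lem:coset}
Let $V$ be reducing. For each $x$, the map $a\mapsto D_ag(x)$ is linear on $V$. For each $y$, the set $\Gamma_V(y)$ is a coset of $V^\dagger$ on which $g(x)+\ip{x}{y}$ is invariant under translation by $V$, and
\begin{equation}\label{eq:confine}
\sum_{x\in E}(-1)^{g(x)+\ip{x}{y}}=\sum_{x\in\Gamma_V(y)}(-1)^{g(x)+\ip{x}{y}}.
\end{equation}
\end{lemma}
\begin{proof}
Linearity follows from \eqref{eq:cocycle} and $V\subseteq V^\dagger$. The functional $a\mapsto D_ag(x)$ depends only on $x+V^\dagger$, so we obtain a map $\Pi:E/V^\dagger\to V^*$. Every nonzero component of $\Pi$ is a derivative of $g$ and is therefore balanced. Hence $\Pi$ takes all values equally often. Since $V$ is tight, its domain and codomain have the same size, so $\Pi$ is a bijection. Thus $\Gamma_V(y)$ is a single coset.

On $x+V$ the phase is $g(x)+\ip{x}{y}$ plus the linear function $a\mapsto D_ag(x)+\ip{a}{y}$. This linear function is zero if $x\in\Gamma_V(y)$. Otherwise it is balanced, and the sum over $x+V$ vanishes.
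\end{proof}

In particular, $g$ induces a function $g_V$ on the affine space $\Gamma_V/V$, whose dimension is $n-2\dim V$.

\begin{definition}[Rewrite System]\label{def:rule}
For every nonzero reducing subspace $V$ of $g$,
\begin{equation}\tag{Block-HH}
A=\sigma\sum_{x\in E}(-1)^{g(x)}\quad\longrightarrow\quad A_V=2^{\dim V}\sigma\sum_{x\in\Gamma_V/V}(-1)^{g_V(x)}.
\end{equation}
For $V=0$ we set $A_V=A$.
\end{definition}

The rule preserves $eval$ by Lemma~\ref{lem:coset}. When $\dim V=1$, it is the HH rule of \cite{Amy18} with an affine substitution, followed by elimination of the unused variable. In Example~\ref{ex:stuck} there is no such $V$, yet a single step with $\dim V=n/2$ removes every variable from $\sum_x(-1)^{g(x)}$.

Carrying out a step requires locating $\Gamma_V$, which amounts to inverting the nonlinear permutation $\Pi$. As in Roetteler's classical algorithm \cite{Roe10}, the second oracle does this for us.

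\begin{lemma}\label{lem:step}
Let $(g,h)$ be a dual pair, and let bases of a reducing subspace $V$ and of $V^\dagger$ be given. With $O(n)$ derivative queries of order at most two and polynomial time, we can compute affine maps $\alpha$ and $\beta$ such that $g\circ\alpha$ is $g_V$ in affine coordinates and $(g\circ\alpha,h\circ\beta)$ is a dual pair. In particular, $g_V$ is bent.
\end{lemma}
\begin{proof}
Let $W=V^\dagger$ and $k=\dim V$. If $b\in W^\perp\subseteq V^\perp$, then $\Gamma_V(y+b)=\Gamma_V(y)$, and $\ip{\cdot}{b}$ is constant on this coset. So \eqref{eq:confine} gives
\begin{equation}\label{eq:invert}
D_b\bar g(y)=\ip{x}{b}\qquad\text{for }b\in W^\perp,\ x\in\Gamma_V(y).
\end{equation}
Solve for $y_0$ with $\ip{a}{y_0}=D_ag(0)$ for all $a\in V$. Then $0\in\Gamma_V(y_0)$, so $D_b\bar g(y_0)=0$ by \eqref{eq:invert}. For $x\in\Gamma_V$ and $b\in W^\perp$ it follows that
\[
\ip{x}{b}=D_b\bar g(0)+D_b\bar g(y_0)=D_bD_{y_0}h(0).
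\]
These linear equations define one coset of $W$, which must be $\Gamma_V$. Solve them for a point $x_0$.

Choose a basis $w_1,\dots,w_{n-2k}$ of a complement of $V$ in $W$, and choose $v_1,\dots,v_{n-2k}\in V^\perp$ with $\ip{w_i}{v_j}=\delta_{ij}$. Put $\alpha(t)=x_0+\sum_it_iw_i$ and $\beta(u)=\sum_ju_jv_j$. Since $\Gamma_V(\beta(u))=\Gamma_V$, equation \eqref{eq:confine} gives
\[
\sum_t(-1)^{g(\alpha(t))+\ip{t}{u}}=2^{n/2-k}(-1)^{\bar g(\beta(u))+\ip{x_0}{\beta(u)}}.
\]
So $g\circ\alpha$ is bent, and its dual differs from $h\circ\beta$ by an affine function.
\end{proof}

Composition with an affine map does not raise the degree. A derivative query to $g\circ\alpha$ or $h\circ\beta$ is a single query of the same order to $g$ or $h$. We can therefore represent every intermediate sum by a scalar and two affine maps.

\subsection{Simulation}

For each $y$, the functions $g+\ip{\cdot}{y}$ and $h(\cdot+y)$ again form a dual pair. This leads to the following algorithm.

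\begin{algorithm}[H]
\caption{Simulation by block rewriting}\label{alg:sim}
\begin{algorithmic}
\Require derivative queries to a dual pair $(g,h)$ on $n$ variables
\For{$y\in\{0,e_1,\dots,e_n\}$}
  \State $A\gets\sum_x(-1)^{g(x)+\ip{x}{y}}$, with second function $h(\cdot+y)$
  \While{the phase of $A$ has a nonzero reducing subspace $V$}
    \State $A\gets A_V$, updating both functions by Lemma~\ref{lem:step}
  \EndWhile
  \State compute $eval(A)$ term by term, and define $c_y$ by $eval(A)=2^{n/2}(-1)^{c_y+h(y)}$
\EndFor
\State \Return $c_0$ and $s=(c_0+c_{e_1},\dots,c_0+c_{e_n})$
\end{algorithmic}
\end{algorithm}

We have $c_y=\bar g(y)+h(y)$, so the output satisfies $\bar g+h=\ip{s}{\cdot}+c_0$. For a hidden shift circuit, $s$ is the shift. Two things must be shown for the algorithm to be efficient. An arbitrary choice of $V$ must not leave many variables at the end, and a choice of $V$ must be computable at all. The next two sections address these in turn.

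\section{Confluent Rewriting for Bent Path Sums}\label{sec:confluence}

A bent function can have many reducing subspaces, and we have no control over which one is found. We show that the choice is immaterial.

Recall that $\to$ is \emph{confluent modulo} $\sim$ if, whenever $A\sim B$, $A\overset{*}{\to}A'$ and $B\overset{*}{\to}B'$, the sums $A'$ and $B'$ can be rewritten to equivalent sums. Each step removes at least two variables, so $\to$ is noetherian. By Huet's lemma \cite[Lemma~2.7]{Hue80}, it then suffices to show that $B$ and $B'$ can be rewritten to equivalent sums in two situations: when $A\to B$ and $A\to B'$, and when $A\sim B$ and $A\to B'$. We start with nested subspaces.

\begin{lemma}\label{lem:nested}
If $V\subseteq V'$ are reducing for $g$, then $V'/V$ is reducing for $g_V$, and $(A_V)_{V'/V}\sim A_{V'}$.
\end{lemma}
\begin{proof}
We have $V\subseteq V'\subseteq V'^\dagger\subseteq V^\dagger$. Derivatives of $g_V$ are induced by those of $g$ along $V^\dagger$, so $V'^\dagger/V\subseteq(V'/V)^\dagger$. The dimensions of $V'/V$ and $V'^\dagger/V$ add up to $n-2\dim V$. Hence $V'/V$ is reducing. Its coset in $\Gamma_V/V$ is $\Gamma_{V'}/V$, and the natural bijection $(\Gamma_{V'}/V)/(V'/V)\to\Gamma_{V'}/V'$ preserves the phase. Both scalars are $2^{\dim V'}\sigma$.
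\end{proof}

Two reducing subspaces need not lie in a common one. We instead enlarge each by the part of the other that is compatible with it.

\begin{lemma}\label{lem:diamond}
Let $V_1,V_2$ be reducing, with $W_i=V_i^\dagger$. Then
\[
V_1'=V_1+(V_2\cap W_1)\qquad\text{and}\qquad V_2'=V_2+(V_1\cap W_2)
\]
are reducing, and $A_{V_1'}\sim A_{V_2'}$.
\end{lemma}
\begin{proof}
Put $N=W_1\cap W_2$ and $V_0=(V_1\cap W_2)+(V_2\cap W_1)$, so that $V_0\subseteq N$. By Lemma~\ref{lem:lattice} and the modular law, $V_1'$ is tight and
\[
W_1':=V_1'^\dagger=W_1\cap(W_2+V_1)=N+V_1.
\]
This space contains $V_1'$, so $V_1'$ is reducing. Also $V_1'=V_0+V_1$, which gives
\[
N\cap V_1'=V_0+(N\cap V_1)=V_0.
\]
The same statements hold with the indices exchanged. Hence inclusion induces isomorphisms $N/V_0\to W_i'/V_i'$ for $i=1,2$. In particular $\dim V_1'=\dim V_2'$, so the two scalars agree.

Since $V_i'\subseteq W_i$, we have $V_0\subseteq V_1'\cap V_2'\subseteq N\cap V_1'=V_0$. By Lemma~\ref{lem:lattice}, $V_0$ is therefore reducing, with $V_0^\dagger=W_1'+W_2'$. The sets $\Gamma_{V_1'}$ and $\Gamma_{V_2'}$ are cosets of $W_1'$ and $W_2'$, and both lie in $\Gamma_{V_0}$, which is a single coset of $W_1'+W_2'$. So they have a common point $x_0$. For $i=1,2$, the map $u\mapsto x_0+u$ induces an affine bijection $N/V_0\to\Gamma_{V_i'}/V_i'$. Under it, $g_{V_i'}$ becomes the function $u\mapsto g(x_0+u)$, which does not depend on $i$.
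\end{proof}

\begin{theorem}\label{thm:confluence}
The rewrite system of Definition~\ref{def:rule} is confluent modulo affine equivalence. All normal forms of a bent path sum with phase $g$ are equivalent, and they have at most $2\rho(g)$ variables.
\end{theorem}
\begin{proof}
Suppose $A\to A_{V_1}$ and $A\to A_{V_2}$. By Lemma~\ref{lem:nested}, each $A_{V_i}$ rewrites in at most one step to a sum equivalent to $A_{V_i'}$. These two sums are equivalent by Lemma~\ref{lem:diamond}. Next suppose $A\sim B$ and $A\to A_V$. The equivalence carries $V$ to a reducing subspace $V'$ of $B$ and $\Gamma_V$ to $\Gamma_{V'}$, so $A_V\sim B_{V'}$. Huet's lemma now gives confluence, and hence uniqueness of normal forms up to $\sim$.

For a reducing subspace $V$ of largest dimension, $A_V$ has $2\rho(g)$ variables. A normal form of $A_V$ is a normal form of $A$, which gives the bound.
\end{proof}

\section{Finding Rewrites in Polynomial Time}\label{sec:finding}

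We now show how to find a nonzero reducing subspace whenever one exists. Given one vector of such a subspace, a closure computation that alternates between $g$ and $h$ produces a reducing subspace. The problem is to find that first vector. We solve it by constructing a list of at most $n$ candidates.

Throughout this section, $(g,h)$ is a dual pair on $n>0$ variables, and $d$ is a known bound with $\deg g,\deg h\le d\le n$. One can always take $d=n$.

\subsection{Leading derivatives}

Let $p:E\to\F$ have degree at most $d$. For $j\ge-1$, define
\[
K_j(p)=\{a\in E:\deg D_ap\le j\}.
\]
By \eqref{eq:cocycle} these form an increasing chain of subspaces, from $K_{-1}(p)=\{a:D_ap=0\}$ to $K_{d-1}(p)=E$. For $j\ge0$, $a\in K_j(p)$ and $r\in E^j$, the function $D_rD_ap$ is a constant, which we call $\tau_j(a;r)$. It is linear in $a\in K_j(p)$ and in each $r_i$, because the last term of \eqref{eq:cocycle} contributes one more derivative and hence vanishes. It is symmetric and alternating in $r$. It vanishes for all $r$ exactly when $a\in K_{j-1}(p)$, as one sees by differentiating along the variables of a leading monomial.

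\begin{definition}[Probes]
For $j\ge1$ and $r\in E^{j-1}$, define a linear map $\ell_r:K_j(p)\to E^*$ by
\[
\ip{w}{\ell_r(a)}=\tau_j(a;r,w).
\]
Let $\Lc_j(p)$ be the span of these maps. Its elements are the \emph{probes} of level $j$.
\end{definition}

The probes of level $j$ have common kernel $K_{j-1}(p)$. Although there are exponentially many tuples $r$, the space $\Lc_j(p)$ has dimension at most $n^2$, and it can be found by sampling.

\begin{lemma}\label{lem:compute}
Bases of all $K_j(p)$ and $\Lc_j(p)$ can be computed, with failure probability at most $\delta$, in time $\poly(n,\log(1/\delta))$ using derivative queries to $p$ of order at most $d$. They can also be computed deterministically in time $n^{O(d)}$.
\end{lemma}
\begin{proof}
We descend from $K_{d-1}(p)=E$. Suppose that a basis of $K_j(p)$ is known. The maps $r\mapsto\tau_j(\cdot\,;r)$ and, for $j\ge1$, $r\mapsto\ell_r$ are alternating and multilinear. They take values in spaces of dimension at most $n^2$, and each value costs at most $n^2$ queries of order $j+1$. By Lemma~\ref{lem:sample} in Appendix~\ref{app:sampling}, the span of their values is obtained from polynomially many random tuples, or from all tuples of unit vectors. The common kernel of the first span is $K_{j-1}(p)$, and the second span is $\Lc_j(p)$.
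\end{proof}

In particular we can compute $V^\dagger$ for any given $V$, since it is the intersection of the spaces $K_{-1}(D_ag)$ over a basis of $V$. As $\deg D_ag\le d-1$, this uses queries to $g$ of order at most $d$. Lemma~\ref{lem:compute} is the only source of randomness in this paper.

\subsection{Closed and stable pairs}

We treat the two functions symmetrically. Put $E_0=E$, $E_1=E^*$, $p_0=g$ and $p_1=h$, and write $K^i_j=K_j(p_i)$ and $\Lc^i_j=\Lc_j(p_i)$. From now on a \emph{vector} is an element of $E_0$ or of $E_1$, and a \emph{pair} is $S=(S_0,S_1)$ with $S_i$ a subspace of $E_i$. Membership, inclusion and intersection are taken componentwise, and $\dim S=\dim S_0+\dim S_1$.

\begin{definition}[Closed and Stable Pairs]
A pair $S$ is \emph{closed} if $S_{1-i}^\perp\subseteq S_i^\dagger$ for $i=0,1$. It is \emph{stable} if $\ell(S_i\cap K^i_j)\subseteq S_{1-i}$ for all $i$, all $j\ge1$ and all $\ell\in\Lc^i_j$.
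\end{definition}

\begin{lemma}\label{lem:closed}
\leavevmode
\begin{enumerate}
\item[(a)] A pair $S$ is closed if and only if $S_0$ is tight and $S_1^\perp=S_0^\dagger$.
\item[(b)] Every vector lies in a least closed pair, which can be computed with polynomially many applications of Lemma~\ref{lem:compute}.
\item[(c)] Every closed pair is stable.
\item[(d)] Any nonzero $a\in K^0_1$ spans a reducing subspace. If $K^0_1=0$, then $K^1_1=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $S$ is closed, the inequality of Lemma~\ref{lem:duality}, applied to both functions, gives $\dim S_0\le\dim S_1\le\dim S_0$. So equality holds in that lemma. The converse is its last identity.

(b) Start with the span of the vector. For $i=0,1$, replace $S_{1-i}$ by $S_{1-i}+(S_i^\dagger)^\perp$, and repeat until nothing changes. The dimension increases at most $2n$ times, and the result is closed. Any closed pair containing the current pair also contains the next one.

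(c) If $a\in S_i\cap K^i_j$ and $w\in S_{1-i}^\perp$, then $\ip{w}{\ell_r(a)}=D_rD_wD_ap_i=0$.

(d) The derivative $D_ag$ is affine and balanced, so the translations fixing it form a hyperplane. This hyperplane contains $a$, which proves the first claim. In the same way, a nonzero $b\in K^1_1$ spans a tight subspace for $\bar g$. By Lemma~\ref{lem:duality}, $g$ then has a tight subspace $\{0,a\}$ with $a\ne0$. So $D_ag$ is invariant under a hyperplane, and hence affine.
\end{proof}

Stability is weaker than closedness, but it involves only linear maps that we have already computed. Intersections of stable pairs are stable, so every vector $x$ lies in a least stable pair $S(x)$. We can compute it by linear algebra.

\subsection{A hitting set for the stable pairs}

In view of Lemma~\ref{lem:closed}(d), we assume in this subsection that
\begin{equation}\label{eq:noaffine}
K^0_1=0\quad\text{and}\quad K^1_1=0.
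\end{equation}
We also assume that bases of all $K^i_j$ and $\Lc^i_j$ are known. Everything below is deterministic and makes no queries. The \emph{level} of a nonzero vector $a\in E_i$ is the least $j$ with $a\in K^i_j$. By \eqref{eq:noaffine}, it is at least two.

A \emph{morphism} $\theta$ on a stable pair $S$ consists of linear maps $S_0\to E_0$ and $S_1\to E_1$ such that
\[
\theta x\in K^i_j\quad\text{and}\quad\theta\ell x=\ell\theta x\qquad\text{for all }x\in S_i\cap K^i_j,\ \ell\in\Lc^i_j.
\]
The morphisms that map $S$ into itself form an algebra over $\F$. The second part of the next lemma is the key point: the symmetry of higher derivatives leaves morphisms very little freedom.

\begin{lemma}\label{lem:morphism}
Let $\theta$ be a morphism on a stable pair $S$.
\begin{enumerate}
\item[(a)] The preimage of a stable pair under $\theta$ is stable. In particular, $\ker\theta$ is stable, and $\theta(S(x))\subseteq S(\theta x)$ for all $x\in S$.
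\item[(b)] If $a\in S_i$ is nonzero of level $j$, then $\theta$ maps the subspace $\Lc^i_ja$ into itself.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $S'$ be stable, and let $x\in S_i\cap K^i_j$ with $\theta x\in S'$. Then $\theta x\in K^i_j$, so $\theta\ell x=\ell\theta x\in S'$ for every $\ell\in\Lc^i_j$. The two consequences are the cases $S'=0$ and $S'=S(\theta x)$.

(b) Let $w$ annihilate $\Lc^i_ja$, so that $\tau_j(a;r_1,\dots,r_{j-1},w)=0$ for all $r$. Since $j\ge2$, we may exchange $r_1$ and $w$. This shows that each probe $\ell=\ell_{(w,r_2,\dots,r_{j-1})}$ kills $a$. Then $\ell\theta a=\theta\ell a=0$ as well. Exchanging the two arguments back, we find that $w$ annihilates $\Lc^i_j\theta a=\theta(\Lc^i_ja)$.
\end{proof}

We search through a whole subspace $P$ of $E_0$ or $E_1$ at once. Call a linear map $\lambda:P\to E_i$ \emph{admissible} if $\lambda x\in S(x)$ for all $x\in P$. The inclusion of $P$ is admissible, and so is any sum of admissible maps with the same codomain. If $\lambda$ is admissible, $\lambda(P)\subseteq K^i_j$ and $\ell\in\Lc^i_j$, then $\ell\lambda$ is admissible. We say that $\lambda$ \emph{splits} $P$ if it is admissible, nonzero and not injective.

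\begin{lemma}\label{lem:spin}
Given $P$ and a nonzero $a\in P$, we can find one of the following in polynomial time:
\begin{enumerate}
\item[(i)] a map that splits $P$;
\item[(ii)] spaces $\Ac_i$ of admissible maps $P\to E_i$, for $i=0,1$, such that $\lambda\mapsto\lambda a$ is a bijection from $\Ac_i$ onto $S(a)_i$. Moreover, for each $x\in P$ the formula $\theta_x(\lambda a)=\lambda x$ defines a morphism $\theta_x$ on $S(a)$ with $\theta_xa=x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Begin with the span of the inclusion map on the side of $P$, and the zero space on the other side. We maintain the invariant that evaluation at $a$ is injective on each $\Ac_i$. For every $i$ and $j$, compute a basis of $\{\lambda\in\Ac_i:\lambda a\in K^i_j\}$, and examine each basis element $\lambda$ as follows.

Suppose first that $\lambda(P)\not\subseteq K^i_j$. Let $k>j$ be least with $\lambda(P)\subseteq K^i_k$. The probes of level $k$ have common kernel $K^i_{k-1}$, so some basis element $\ell\in\Lc^i_k$ has $\ell\lambda\ne0$. But $\ell\lambda a=0$, since $\lambda a\in K^i_{k-1}$. We return $\ell\lambda$, which splits $P$.

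Otherwise, for each basis element $\ell\in\Lc^i_j$, form the admissible map $\mu=\ell\lambda$. If $\mu a\notin\Ac_{1-i}a$, add $\mu$ to $\Ac_{1-i}$ and restart the scan; the invariant is preserved. If $\mu a=\nu a$ for some $\nu\in\Ac_{1-i}$ with $\nu\ne\mu$, return $\mu+\nu$, which splits $P$. In the remaining case $\mu\in\Ac_{1-i}$, and we continue.

By the invariant there are at most $2n$ additions. Suppose that a full scan ends with no addition and no return. By linearity,
\begin{equation}\label{eq:saturated}
\lambda\in\Ac_i,\quad \lambda a\in K^i_j,\quad \ell\in\Lc^i_j\qquad\Longrightarrow\qquad\lambda(P)\subseteq K^i_j,\quad \ell\lambda\in\Ac_{1-i}.
\end{equation}
So $(\Ac_0a,\Ac_1a)$ is a stable pair containing $a$. It lies in $S(a)$ by admissibility, and hence equals $S(a)$. The map $\theta_x$ is well defined by the invariant, and the inclusion map shows that $\theta_xa=x$. Finally, if $\lambda a\in K^i_j$, then \eqref{eq:saturated} gives $\theta_x(\lambda a)=\lambda x\in K^i_j$ and $\theta_x(\ell\lambda a)=\ell\lambda x=\ell\,\theta_x(\lambda a)$.
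\end{proof}

We need one result from computational algebra.

\begin{theorem}[R\'onyai \cite{Ron90}]\label{thm:ronyai}
There is a deterministic polynomial-time algorithm that, given a basis of a unital algebra of matrices over $\F$, either finds a nonzero zero divisor in it or concludes that it is a field.
\end{theorem}

\begin{lemma}\label{lem:descent}
Given $P$ and a nonzero $a\in P$, in polynomial time we can do one of the following:
\begin{enumerate}
\item[(1)] find a map that splits $P$;
\item[(2)] find an injective admissible map $\lambda$ with $S(\lambda a)\subsetneq S(a)$;
\item[(3)] conclude that $a\in S(x)$ for every nonzero $x\in P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:spin}. We may assume outcome (ii). To reach (1) or (2), it is enough to find a nonzero vector $b\in S(a)$ with $S(b)\ne S(a)$. Indeed, the map $\lambda$ in $\Ac_0$ or $\Ac_1$ with $\lambda a=b$ is nonzero, so it either splits $P$ or satisfies (2).

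Let $a\in E_i$ have level $j$, and choose $\ell\in\Lc^i_j$ with $b=\ell a\ne0$. If $S(b)\ne S(a)$, we are done. So suppose $S(b)=S(a)$. For every $x\in P$, Lemma~\ref{lem:morphism}(b) gives $\theta_xb\in\Lc^i_ja\subseteq S(a)$. By Lemma~\ref{lem:morphism}(a),
\[
\theta_x(S(a))=\theta_x(S(b))\subseteq S(\theta_xb)\subseteq S(a).
\]
The maps $\theta_x$ therefore generate an algebra $R$ of morphisms from $S(a)$ to itself, with identity $\theta_a$. Since $\theta_x$ is linear in $x$ and $\dim S(a)\le2n$, a basis of $R$ can be computed in polynomial time. Apply Theorem~\ref{thm:ronyai} to $R$.

If it returns a zero divisor $z$, then $\ker z$ is a nonzero stable pair properly contained in $S(a)$. Any nonzero vector of $\ker z$ serves as $b$.

If $R$ is a field, let $x\in P$ be nonzero. Then $\theta_x\ne0$ because $\theta_xa=x$, so $\theta_x$ is invertible. By Lemma~\ref{lem:morphism}(a), $S(a)=\theta_x(S(a))\subseteq S(x)$. This is (3).
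\end{proof}

\begin{algorithm}[H]
\caption{$\textsc{Hit}(P)$}\label{alg:hit}
\begin{algorithmic}
\Require a nonzero subspace $P$ of $E_0$ or $E_1$
\State choose a nonzero $a\in P$, and apply Lemma~\ref{lem:descent} to $(P,a)$
\While{the outcome is (2)}
  \State $(P,a)\gets(\lambda(P),\lambda a)$, and apply Lemma~\ref{lem:descent} again
\EndWhile
\If{the outcome is (1), with splitting map $\lambda$}
  \State \Return $\textsc{Hit}(\ker\lambda)\cup\textsc{Hit}(\lambda(P))$
\Else
  \State \Return $\{a\}$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:hit}
Under assumption \eqref{eq:noaffine}, Algorithm~\ref{alg:hit} runs in polynomial time and returns at most $\dim P$ nonzero vectors. Every stable pair containing a nonzero vector of $P$ contains one of them.
\end{proposition}
\begin{proof}
Each pass through the loop preserves $\dim P$ and lowers $\dim S(a)$, so there are at most $2n$ passes. A split produces two nonzero spaces whose dimensions add up to $\dim P$. Hence the recursion tree has at most $\dim P$ leaves. This proves the bounds on time and output size.

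Let $S$ be stable, and let $x\in P$ be a nonzero vector of $S$. Then $\lambda x\in S(x)\subseteq S$ for every admissible $\lambda$. After outcome (2), the new space contains the nonzero vector $\lambda x$ of $S$. After outcome (1), either $x\in\ker\lambda$, or $\lambda x$ is a nonzero vector of $S$ in $\lambda(P)$; we conclude by induction on $\dim P$. After outcome (3), we have $a\in S(x)\subseteq S$.
\end{proof}

We now drop assumption \eqref{eq:noaffine} and combine these results.

\begin{theorem}\label{thm:find}
Given a dual pair $(g,h)$, we can find a nonzero reducing subspace $V$ of $g$ together with $V^\dagger$, or decide that none exists. The procedure uses polynomially many applications of Lemma~\ref{lem:compute}, with queries of order at most $d$, and otherwise runs in deterministic polynomial time.
\end{theorem}
\begin{proof}
Compute all $K^i_j$ and $\Lc^i_j$. If $K^0_1\ne0$, Lemma~\ref{lem:closed}(d) supplies $V$. Otherwise \eqref{eq:noaffine} holds by the same lemma. For each vector of $\textsc{Hit}(E_0)$, compute the least closed pair $S$ containing it, and test whether $S_0\subseteq S_1^\perp$. By Lemma~\ref{lem:closed}(a), $S_0$ is nonzero and tight with $S_0^\dagger=S_1^\perp$. So if the test succeeds, we return $S_0$ and $S_1^\perp$.

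It remains to show that some test succeeds whenever a nonzero reducing subspace $V$ exists. The pair $(V,(V^\dagger)^\perp)$ is closed and hence stable. By Proposition~\ref{prop:hit}, it contains a vector of $\textsc{Hit}(E_0)$, and so it contains the least closed pair $S$ of that vector. Then $S_0$ is a tight subspace of $V$, and it is reducing by Lemma~\ref{lem:lattice}.
\end{proof}

\section{Polynomial-Time Simulation of Hidden Shift Circuits}\label{sec:simulation}

Theorem~\ref{thm:find} bounds the cost of the rewriting phase of Algorithm~\ref{alg:sim}, and Theorem~\ref{thm:confluence} bounds the cost of the evaluation phase. We first combine them for an arbitrary dual pair.

\begin{proposition}\label{prop:general}
Let $(g,h)$ be a dual pair on $n$ variables with both degrees at most $d$, where $2\le d\le n$. With probability at least $1-\delta$, Algorithm~\ref{alg:sim} outputs the affine function $\bar g+h$ within time
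\[
4^{\rho(g)}\poly(n,\log(1/\delta)),
\]
using derivative queries of order at most $d$ at unit cost. The polynomial does not depend on $d$. There is also a deterministic version with running time $4^{\rho(g)}n^{O(d)}$.
\end{proposition}
\begin{proof}
Each of the $n+1$ sums is rewritten at most $n/2$ times. Each rewrite is found by Theorem~\ref{thm:find} and applied by Lemma~\ref{lem:step}. The result is again a dual pair of degree at most $d$, and its queries are queries of the same order to $g$ and $h$, up to a known linear term.

An execution without errors thus calls Lemma~\ref{lem:compute} at most $q(n)$ times, for a fixed polynomial $q$. Run each call with failure probability $\delta/q(n)$, or use the deterministic version. If no call fails, each loop ends in a normal form. Since $\rho(g+\ip{\cdot}{y})=\rho(g)$, Theorem~\ref{thm:confluence} shows that this normal form has at most $2\rho(g)$ variables. Evaluating it takes at most $4^{\rho(g)}$ queries of order zero.
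\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $C$ be a hidden shift circuit for $(f,s)$ on $n$ qubits with $T$ gates, as in Definition~\ref{def:family}, where $f\in\MM$. Given only $C$, a classical algorithm outputs $s$ with probability at least $1-\delta$ in time
\[
T\cdot\poly(n,\log(1/\delta)).
\]
If the oracles are over $\Gc_m$ with $m\ge1$, a deterministic algorithm outputs $s$ in time $T\cdot n^{O(m)}$. For an arbitrary bent function $f$, both bounds hold with an additional factor $4^{\rho(f)}$.
\end{theorem}
\begin{proof}
The oracles compute a dual pair $(g,h)$ with $\bar g+h=\ip{s}{\cdot}$ and $\rho(g)=\rho(f)$. By Lemma~\ref{lem:circuit}, each derivative query costs $T\cdot\poly(n)$. Apply Proposition~\ref{prop:general} with $d=n$ for the randomized bound, and with $d=\min(n,m+1)$ for the deterministic one. For $f\in\MM$ we have $\rho(f)=0$ by \eqref{eq:defect}.
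\end{proof}

The theorem covers both cases that \cite{AS25} leaves intractable. For instance, $f_0(x_2)=\prod_i(1+x_{2,i})$ has degree $n/2$ and $2^{n/2}$ monomials, but needs only one diagonal gate. Simulation also remains polynomial for every bent function of defect $O(\log n)$.

The gate set entered only through Lemma~\ref{lem:circuit}. For oracles implemented in any other way, a derivative query of order $j$ can be answered from $2^j$ evaluations by \eqref{eq:query}.

\begin{corollary}\label{cor:blackbox}
Let $g\in\MM$, let $h+\bar g$ be affine, and let $\deg g,\deg h\le d$. Given $d$ and black-box access to $g$ and $h$, the function $\bar g+h$ can be computed with bounded error in time $2^d\poly(n)$.
\end{corollary}

This solves the hidden shift problem for such functions. It also solves the extremal Forrelation problem of \cite{GS25} on them, which asks whether $h=\bar g$ or $h=\bar g+1$. Both problems are thus polynomial on $\MM$ up to degree $O(\log n)$. The conjectured $n^{\Omega(d)}$ bound of \cite{GS25} concerns all bent functions, and we do not settle it. Corollary~\ref{cor:blackbox} shows that any proof must use functions outside $\MM$.

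The factor $2^d$ cannot be improved. The following bound adapts the hard distribution of \cite{GS25} to the hidden shift problem in degree $d$.

\begin{proposition}\label{prop:lower}
Let $n\ge4$ be even and $d\ge2$. Suppose that a randomized algorithm finds $s$ with probability at least $2/3$ from black-box access to $f(\cdot+s)$ and $\bar f$, for all $s$ and all $f\in\MM$ with $\deg f,\deg\bar f\le d$. Then it makes at least $\min(2^{d+1},2^{n/4})$ queries in the worst case.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\begin{remark}\label{rem:cubic}
For cubic oracles, an elementary argument removes the dependence on the defect. Computing $\bra\psi Z^bX^a\ket\psi$ for $\ket\psi=\sum_x(-1)^{g(x)}\ket{x}$ in both bases gives the standard identity
\[
\sum_x(-1)^{D_ag(x)+\ip{x}{b}}=(-1)^{\ip{s}{b}}\sum_y(-1)^{D_bh(y)+\ip{a}{y}}.
\]
Both sums have quadratic phases. For $b=e_i$ we can therefore find an $a$ that makes the right side nonzero, evaluate both sums, and read off $s_i$. This shortcut is unavailable from degree four on, where the derivatives need not be quadratic.
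\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have shown that hidden shift circuits remain classically simulable in polynomial time over the entire completed Maiorana--McFarland class, with CNOT gates and $Z$ gates having any number of controls. Nonlinear permutations, large gates and a secret change of basis do not make this benchmark hard, either separately or together. The proof replaces the elimination of single variables by the elimination of subspaces. The resulting rule is still confluent, and the presence of the dual function makes it possible both to find a subspace and to apply the rule.

Several questions remain. We do not know how to simulate hidden shift circuits for bent functions of large defect once the degree is at least four. Such functions are the natural place to look for a hard benchmark over this gate set. Oracles containing Toffoli gates are covered only through Corollary~\ref{cor:blackbox}, and by Proposition~\ref{prop:lower}, going beyond logarithmic degree for general circuits would require looking inside them. For unbounded arity, our algorithm uses randomness in Lemma~\ref{lem:compute}, and we do not know how to remove it. Finally, it would be useful to have a block rule that applies to the path sum of an arbitrary circuit and is still both confluent and efficiently applicable.

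\begin{thebibliography}{99}

\bibitem{AG04} S.~Aaronson and D.~Gottesman. Improved simulation of stabilizer circuits. \emph{Physical Review A}, 70:052328, 2004.

\bibitem{Amy18} M.~Amy. Towards large-scale functional verification of universal quantum circuits. In \emph{Proceedings of QPL 2018}, EPTCS 287, pages 1--21.

\bibitem{AS25} M.~Amy and L.~S. Stinchcombe. Polynomial-time classical simulation of hidden shift circuits via confluent rewriting of symbolic sums. \emph{Quantum}, 2025. First posted to arXiv in August 2024.

\bibitem{BCGQS21} X.~Bei, S.~Chen, J.~Guan, Y.~Qiao, and X.~Sun. From independent sets and vertex colorings to isotropic spaces and isotropic decompositions. arXiv:1904.03950, 2019.

\bibitem{BBC19} S.~Bravyi, D.~Browne, P.~Calpin, E.~Campbell, D.~Gosset, and M.~Howard. Simulation of quantum circuits by low-rank stabilizer decompositions. \emph{Quantum}, 3:181, 2019.

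\bibitem{BG16} S.~Bravyi and D.~Gosset. Improved classical simulation of quantum circuits dominated by Clifford gates. \emph{Physical Review Letters}, 116:250501, 2016.

\bibitem{CD89} A.~Chermak and A.~Delgado. A measuring argument for finite groups. \emph{Proceedings of the American Mathematical Society}, 107:907--914, 1989.

\bibitem{Cod22} J.~Codsi. \emph{Cutting-edge graphical stabiliser decompositions for classical simulation of quantum circuits}. Master's thesis, University of Oxford, 2022.

\bibitem{Dil74} J.~F. Dillon. \emph{Elementary Hadamard difference sets}. PhD thesis, University of Maryland, 1974.

\bibitem{GS25} U.~Girish and R.~A. Servedio. Forrelation is extremally hard. arXiv:2508.02514, 2025.

\bibitem{Hue80} G.~Huet. Confluent reductions: abstract properties and applications to term rewriting systems. \emph{Journal of the ACM}, 27(4):797--821, 1980.

\bibitem{KS98} A.~Kipnis and A.~Shamir. Cryptanalysis of the oil and vinegar signature scheme. In \emph{CRYPTO '98}, pages 257--266, 1998.

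\bibitem{KYW23} M.~Koch, R.~Yeung, and Q.~Wang. Speedy contraction of ZX diagrams with triangles via stabiliser decompositions. arXiv:2307.01803, 2023.

\bibitem{MS77} F.~J. MacWilliams and N.~J.~A. Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{Par84} R.~A. Parker. The computer calculation of modular characters (the Meat-Axe). In \emph{Computational Group Theory}, pages 267--274. Academic Press, 1984.

\bibitem{PPZK26} E.~Pasalic, A.~Polujan, F.~Zhang, and S.~Kudin. Bent functions and the completed Maiorana-McFarland class. arXiv:2608.21461, 2026.

\bibitem{QSS79} H.-G. Quebbemann, W.~Scharlau, and M.~Schulte. Quadratic and Hermitian forms in additive and abelian categories. \emph{Journal of Algebra}, 59:264--289, 1979.

\bibitem{Roe10} M.~Roetteler. Quantum algorithms for highly non-linear Boolean functions. In \emph{Proceedings of SODA 2010}, pages 448--457. arXiv:0811.3208.

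\bibitem{Ron90} L.~R\'onyai. Computing the structure of finite algebras. \emph{Journal of Symbolic Computation}, 9(3):355--373, 1990.

\bibitem{Rot76} O.~S. Rothaus. On ``bent'' functions. \emph{Journal of Combinatorial Theory, Series A}, 20:300--305, 1976.

\end{thebibliography}

\appendix

\section{Sampling Alternating Forms Over $\F$}\label{app:sampling}

A general nonzero multilinear form in $j$ arguments can be nonzero with probability as small as $2^{-j}$. For alternating forms the probability is bounded below by a constant. This is why our running time does not depend on the degree.

\begin{lemma}\label{lem:sample}
Let $\Phi:(\F^n)^j\to Y$ be alternating and multilinear, with $\dim Y\le M$. The span of all values of $\Phi$ is spanned by its values on tuples of unit vectors. With probability at least $1-\delta$, it is also spanned by its values on $O(M+\log(1/\delta))$ independent uniformly random tuples.
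\end{lemma}
\begin{proof}
The first claim follows from multilinearity. For the second, we show that a nonzero alternating $j$-linear form $\omega$ is nonzero on a random tuple with probability at least
\[
\prod_{i=1}^j(1-2^{-i})>\frac14.
\]
This is clear for $j=0$. For $j\ge1$, fix $r$ with $\omega(r_1,\dots,r_j)\ne0$. Since $\omega$ is alternating, no nontrivial linear combination of $r_1,\dots,r_j$ lies in the subspace $\{v:\omega(v,\cdot,\dots,\cdot)=0\}$. That subspace therefore has codimension at least $j$. So with probability at least $1-2^{-j}$, fixing a random first argument leaves a nonzero alternating form in $j-1$ arguments. The bound follows by induction.

Now let $Y'$ be the span of all values of $\Phi$. If $N$ samples fail to span $Y'$, some nonzero functional on $Y'$ vanishes on all of them. There are fewer than $2^M$ such functionals, and each composes with $\Phi$ to give a nonzero alternating form. The failure probability is therefore at most $2^M(3/4)^N$.
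\end{proof}

\section{The Query Lower Bound}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $k=n/2$. Choose independently and uniformly an invertible matrix $L$, a shift $s\in E$, and a polynomial $f_0$ of degree at most $d$ on $\F^k$. Define
\[
f(x)=\ip{x_1}{x_2}+f_0(x_2),\qquad (x_1,x_2)=Lx.
\]
Its dual is
\[
\bar f(y)=\ip{y_1}{y_2}+f_0(y_1),\qquad (y_1,y_2)=(L^{-1})^{\mathsf T}y.
\]
Both functions have degree at most $d$. By averaging, it suffices to show that a deterministic algorithm making $q<\min(2^{d+1},2^{n/4})$ queries succeeds with probability less than $2/3$. We may assume that it always makes exactly $q$ distinct queries.

Given $(L,s)$, each query returns a fixed bit plus the value of $f_0$ at one point. That point is $(L(x+s))_2$ for a query $x$ to the first oracle, and $((L^{-1})^{\mathsf T}y)_1$ for a query $y$ to the second. Two fixed distinct queries lead to the same point with probability at most $2^{-k}$ over $(L,s)$. For queries to the same oracle, this holds because a random invertible matrix sends a nonzero vector to a uniform nonzero vector. For queries to different oracles, it holds because $(Ls)_2$ is uniform given $L$.

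An answer string $\eta\in\F^q$ determines all the queries and the output $s_\eta$. Call $\eta$ \emph{good} for $(L,s)$ if its queries lead to $q$ distinct points. The values of $f_0$ at fewer than $2^{d+1}$ distinct points are independent and uniform, because the dual of the Reed--Muller code of order $d$ has no nonzero word of weight less than $2^{d+1}$ \cite{MS77}. So, given $(L,s)$, each good string occurs with probability exactly $2^{-q}$. Consequently
\begin{align*}
\Pr[\text{the answer string is good}]&=\sum_\eta2^{-q}\Pr_{L,s}[\eta\text{ is good}]\ \ge\ 1-\binom q2 2^{-k},\\
\Pr[\text{it is good and the output is }s]&\le\sum_\eta2^{-q}\Pr_{L,s}[s=s_\eta]\ =\ 2^{-n}.
\end{align*}
The success probability is at most $\binom q2 2^{-k}+2^{-n}<\frac12+\frac1{16}<\frac23$.
\end{proof}

\end{document}
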